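\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial}
\newcommand{\ma}{\measuredangle}
\newcommand{\wa}{\widetilde{\measuredangle}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\DeclareMathOperator{\CBA}{CBA}
\DeclareMathOperator{\CAT}{CAT}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Timelike ideal boundaries]{Timelike ideal boundaries without compactness and under asymptotic curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgos, Che and Prados--Abad showed that the timelike ideal boundary of a proper, globally hyperbolic Lorentzian pre-length space of globally non-positive timelike curvature is a complete $\CAT(-1)$ space. We strengthen this in two directions. First, we replace all compactness and causality hypotheses by a nested diamond property, and show that the resulting boundaries are exactly the complete $\CAT(-1)$ spaces, with infinite distances allowed. Second, when causal diamonds are compact, we replace the curvature bound by comparison for large triangles with a sublinear error satisfying a Dini condition. Both results use a description of the angular metric as the logarithm of a Doppler factor. Finally, we compute this metric for generalized cones with convex warping function, completing the known description and correcting one of its cases.
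\medskip

\noindent
\emph{Keywords:} Lorentzian length spaces, ideal boundary, $\CAT(-1)$ spaces, synthetic curvature bounds
\medskip

\noindent
\emph{MSC2020:} 51K10, 53B30, 53C23, 53C50.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

There are several ways of attaching points at infinity to a spacetime. The classical ones are the \textit{conformal boundary} of Penrose \cite{Pe} and the \textit{causal boundary} of Geroch, Kronheimer and Penrose \cite{GKP}. Neither records the velocity with which an observer reaches timelike infinity: in Minkowski space, all inertial observers end at the same point. In metric geometry, by contrast, the directions at infinity of a complete $\CAT(0)$ space are recorded by the \textit{ideal boundary} of Eberlein--O'Neill \cite{EO}, which is a complete $\CAT(1)$ space in the angular metric \cite[Theorem~II.9.13]{BH}.

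The \textit{Lorentzian pre-length spaces} of Kunzinger--S\"amann \cite{KS} allow such constructions to be carried over to Lorentzian signature. For upper timelike curvature bounds there are by now a theory of angles \cite{BS}, a Cartan--Hadamard theorem \cite{EG}, a splitting theorem \cite{split} and a description of the space of directions \cite{BR}. Building on the asymptotic rays of \cite{split}, Burgos, Che and Prados--Abad introduced the \textit{future timelike ideal boundary} $\bd^+Y$ and its \textit{angular metric} $\ma$. Their main result \cite[Theorem~1.2]{BCP} concerns a proper, globally hyperbolic, strongly causal, locally causally closed and regular space $Y$ satisfying $\CBA(0)$ globally. It states that every finiteness component of $(\bd^+Y,\ma)$ is a complete, geodesic $\CAT(-1)$ space. We know of no stronger result.

Two features of that theorem invite improvement. It uses compactness, which its metric counterpart does not. It also asks for comparison at all scales, although its conclusion concerns only infinity. We address both by means of the following notions.

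\begin{dfn}\label{def:main}
Let $Y$ be a Lorentzian pre-length space. The \textit{Doppler distance} from a future-directed timelike geodesic ray $\alpha$ to another one $\beta$ is
\[
D(\alpha,\beta)=\inf\bigl\{\omega\geq0:\ \alpha(t)\ll\beta(e^{\omega}t)\text{ for all large }t\bigr\}\in[0,\infty].
\]
We call $Y$ \textit{diamond complete} if, whenever $a_k\ll a_{k+1}\ll b_{k+1}\ll b_k$ for all $k$ and $\tau(a_k,b_k)\to0$, there is a point $x$ with $a_k\ll x\ll b_k$ for all $k$.
\end{dfn}

For inertial observers in Minkowski space, $e^D$ is Bondi's Doppler factor \cite{Bo}. The definition is also in the spirit of Thompson's metric on an ordered cone \cite{Th}. Diamond completeness is an analogue of the nested ball characterization of metric completeness. It follows from global hyperbolicity (Lemma~\ref{lem:dc}) and makes no reference to the background metric.

\begin{thm}\label{thm:A}
Let $Y$ be a Lorentzian pre-length space satisfying $\CBA(0)$ globally.
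\begin{enumerate}
\item $D$ is an extended metric on $\bd^+Y$, and each of its finiteness components embeds isometrically in a complete $\CAT(-1)$ space.
\item If $Y$ is diamond complete, then every $\xi\in\bd^+Y$ has a representative starting at any given point of $I^-(\xi)$, one has $\ma=D$, and each finiteness component of $(\bd^+Y,\ma)$ is a complete, geodesic $\CAT(-1)$ space.
\end{enumerate}
Conversely, every extended metric space whose finiteness components are complete $\CAT(-1)$ spaces is isometric to $(\bd^+Y,\ma)$ for some $Y$ as in (2).
\end{thm}

Item (2) contains \cite[Theorem~1.2]{BCP}, and the converse shows that its conclusion is optimal. The completeness hypothesis cannot be omitted, and the converse is false within the class of proper spaces (Remark~\ref{rem:sharp}).

Our second result weakens the curvature hypothesis. We say that $Y$ is \textit{asymptotically $\CBA(0)$} along a ray if triangles of size $r$ in its past satisfy comparison up to an error $rE(r)$, where $\int^\infty E(r)\,dr/r<\infty$; see Definition~\ref{def:asym} for the precise statement. This is modeled on Kar's asymptotically $\CAT(0)$ spaces \cite{Ka}. It allows spacetimes whose timelike curvature is unbounded in both directions (Proposition~\ref{pop:example}).

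\begin{thm}\label{thm:B}
Let $Y$ be a Lorentzian pre-length space with compact causal diamonds which is asymptotically $\CBA(0)$ along a ray $\gamma$. Then $D$ is a pseudometric on $\{\xi\in\bd^+Y: D(\xi,\gamma)<\infty\}$, and the associated metric space is a complete, geodesic $\CAT(-1)$ space.
\end{thm}

In this generality we do not claim that $D$ separates boundary points or that it equals $\ma$, and we do not know whether the integral condition is optimal.

Both proofs rest on the observation that comparison angles satisfy the hyperbolic median inequality exactly, at every finite scale (Proposition~\ref{pop:median}). For Theorem~\ref{thm:A}, this makes certain sequences of segments Cauchy, and so replaces the limit curve theorem. Using convexity in place of compactness is the classical strategy for $\CAT(0)$ spaces \cite[Chapters~II.8--9]{BH}. Midpoints of Lorentzian directions were obtained from angle bisectors in \cite{BR} and \cite[Proposition~5.12]{BCP}, and the bisecting point that we use appears, together with Stewart's formula, in the proof of \cite[Theorem~5.15]{BCP}.

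In the last section we turn to generalized cones in the sense of \cite{AGKS}.

\begin{thm}\label{thm:C}
Let $(X,d)$ be a complete geodesic space, $I=(a,\infty)$ with $-\infty\leq a<\infty$, and $f\colon I\to(0,\infty)$ convex. For $Y=\prescript{-}{}{I}\times_fX$, the space $(\bd^+Y,D)$ is as follows.
\begin{enumerate}
\item If $\int^\infty f<\infty$, it is a point.
\item If $f\to0$, $\int^\infty f=\infty$ and $X$ is $\CAT(0)$, it consists of one point and of one copy of $\R$ for each element of $\bd X$. These pieces are at infinite distance from each other.
\item If $f\to L\in(0,\infty)$ and $X$ is $\CAT(0)$, it is the hyperbolic cone $[0,\infty)\times_{\sinh}\bd X$.
\item If $f\to\infty$, it is $(X,m\,d)$, where $m=\lim_{t\to\infty}f(t)/t\in(0,\infty]$ and $\infty\cdot0=0$.
\end{enumerate}
\end{thm}

Compare \cite[Theorem~1.3]{BCP}, where (1) is proved. There, cases (2) and (3) require $X$ to be locally compact and $\CAT(-\varepsilon)$, and in case (4) the metric is found only when $\int^\infty 1/f<\infty$. Case (2) also corrects the corresponding statement in \cite{BCP}; see Remark~\ref{rem:correction}.

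\section{Preliminaries}

\subsection{Lorentzian pre-length spaces and timelike curvature bounds}
We use the terminology of \cite{KS,BCP}. A \textit{geodesic} is a future-directed timelike maximal curve parametrized by $\tau$-arclength from $0$, so that $\tau(\sigma(s),\sigma(t))=t-s$ for $s\le t$. A \textit{ray} is a geodesic defined on $[0,\infty)$. Two rays are \textit{asymptotic} if there is $c>0$ with $\alpha(t)\ll\beta(t+c)$ and $\beta(t)\ll\alpha(t+c)$ for all $t$ (equivalently, after enlarging $c$, for all large $t$). The set of classes is $\bd^+Y$. Every ray is asymptotic to its \textit{shifts} $\alpha(c+\cdot)$.

Transitivity of $\ll$ shows that $D$ depends only on the classes, vanishes on the diagonal and satisfies the triangle inequality. Moreover, $D(\alpha,\beta)<\infty$ implies $I^-(\alpha)\subset I^-(\beta)$. Symmetry of $D$ is not automatic.

Both of our curvature conditions include the following requirement.
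\begin{itemize}
\item[(G)] $\tau$ is finite and continuous, and any two points $x\ll y$ are joined by a geodesic.
\end{itemize}
Under (G), if $z_0\ll z_1\ll\cdots$ and $\tau(z_0,z_k)=\sum_{i<k}\tau(z_i,z_{i+1})\to\infty$, then concatenating geodesics gives a ray through all the $z_k$. We never assume that geodesics are unique.

If $Y$ satisfies $\CBA(0)$ \textit{globally}, then (G) holds and
\begin{equation}\label{eq:comp}
\tau(q_1,q_2)\geq\bar\tau(\bar q_1,\bar q_2)
\end{equation}
for all points $q_1,q_2$ on different sides of a timelike triangle, where $\bar q_1,\bar q_2$ are the corresponding points of the comparison triangle in $\R^{1,1}$. The definition in \cite{BCP} also asks that all maximal curves between timelike related points be timelike. We do not use this, although our examples satisfy it.

Let $p\ll x\ll y\ll z$, and let $m$ lie on a geodesic from $x$ to $y$ with $\tau(x,m)=\lambda\tau(x,y)$. By Stewart's formula in $\R^{1,1}$, \eqref{eq:comp} gives
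\begin{equation}\label{eq:stewart}
\begin{aligned}
\tau(p,m)^2&\geq P:=(1-\lambda)\tau(p,x)^2+\lambda\tau(p,y)^2-\lambda(1-\lambda)\tau(x,y)^2,\\
\tau(m,z)^2&\geq Q:=(1-\lambda)\tau(x,z)^2+\lambda\tau(y,z)^2-\lambda(1-\lambda)\tau(x,y)^2.
\end{aligned}
\end{equation}
Thus $\tau(p,\sigma(t))^2-t^2$ and $\tau(\sigma(t),z)^2-t^2$ are concave along geodesics $\sigma$ contained in $I^+(p)$ and $I^-(z)$, respectively. We also use the following \textit{homothety property} of a timelike triangle $\bar x\ll\bar y\ll\bar z$ in $\R^{1,1}$. For $\lambda\in(0,1)$, the point at fraction $\lambda$ of $[\bar x,\bar z]$ lies in the timelike past of the point at fraction $\lambda$ of $[\bar y,\bar z]$, and in the timelike future of the point at fraction $\lambda$ of $[\bar x,\bar y]$.

Once a base point $p$ is fixed, we write $|x|=\tau(p,x)$. For \textit{all} $x,y\in I^+(p)$ we define the comparison angle $\wa_p(x,y)\geq0$ by
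\[
\cosh\wa_p(x,y)=\frac{|x|^2+|y|^2-\tau(x,y)^2-\tau(y,x)^2}{2|x||y|}.
\]
If $|x|\leq|y|$, then
\begin{equation}\label{eq:log}
\wa_p(x,y)\leq\log(|y|/|x|),\quad\text{with strict inequality if and only if }x\ll y.
\end{equation}
The angle $\ma_p(\sigma,\rho)$ between geodesics from $p$ is the upper limit of $\wa_p(\sigma(s),\rho(t))$ as $s,t\searrow0$ through causally related pairs. The \textit{angular distance} $\ma(\xi,\eta)$ is the supremum, over $p\in I^-(\xi)\cap I^-(\eta)$, of the angle between representatives starting at $p$. It is $\infty$ if the two pasts are disjoint.

\subsection{Diamond completeness}
Condition (2) below holds in forward complete spaces (see \cite{MS}) and in timelike Cauchy complete spaces in the sense of Busemann (see \cite{Ta}).

\begin{lem}\label{lem:dc}
If $\tau$ is continuous, each of the following conditions implies that $Y$ is diamond complete.
\begin{enumerate}
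\item Causal diamonds are compact.
\item Every sequence $a_1\ll a_2\ll\cdots$ which is bounded above and satisfies $\sup_{j>k}\tau(a_k,a_j)\to0$ converges.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a_k,b_k$ be as in Definition~\ref{def:main}. In case (1), take any $x$ in the intersection of the nested compact sets $J(a_k,b_k)$. In case (2), take $x=\lim a_k$. In both cases $\tau(a_k,x)\geq\tau(a_k,a_{k+1})>0$ and $\tau(x,b_k)\geq\tau(b_{k+1},b_k)>0$.
\end{proof}

\subsection{A criterion for the $\CAT(-1)$ condition}
The following is the standard hyperbolic form of the Bruhat--Tits inequality.

\begin{lem}\label{lem:cat}
Let $(X,d)$ be a complete metric space. Suppose that for all $x,y\in X$ there is $m\in X$ such that
\begin{equation}\label{eq:cat}
\cosh d(m,z)\leq\frac{\cosh d(x,z)+\cosh d(y,z)}{2\cosh\frac12d(x,y)}\qquad\text{for all }z\in X.
\end{equation}
Then $X$ is a geodesic $\CAT(-1)$ space.
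\end{lem}
\begin{proof}
Taking $z=x$ and $z=y$ shows that $m$ is a midpoint, so $X$ is geodesic. Taking for $z$ any midpoint shows that $m$ is the only one. In $\mathbb H^2$, midpoints satisfy \eqref{eq:cat} with equality. By induction on dyadic subdivisions and continuity, the distance from a vertex of a triangle to a point of the opposite side is therefore at most the corresponding distance in $\mathbb H^2$. This is equivalent to the $\CAT(-1)$ condition \cite[Proposition~II.1.7]{BH}.
\end{proof}

\section{Comparison angles at finite scale}\label{sec:finite}

In Sections~\ref{sec:finite}--\ref{sec:doppler}, $Y$ satisfies $\CBA(0)$ globally and $p\in Y$ is a base point. We begin with a form of angle monotonicity \cite[Theorem~4.13]{BS} which includes unrelated pairs of points.

\begin{lem}\label{lem:mono}
Let $\sigma,\rho$ be geodesics from $p$ with $\sigma(s_0)\ll\rho(t_0)$ and $s_0>0$. Then, for $0<s\leq s_0$ and $0<t\leq t_0$,
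\[
\wa_p(\sigma(s),\rho(t))\leq\omega:=\wa_p(\sigma(s_0),\rho(t_0)).
\]
\end{lem}
\begin{proof}
If $|\log(t/s)|\leq\omega$, use \eqref{eq:log}. Otherwise the comparison points are timelike related, with squared time separation $s^2+t^2-2st\cosh\omega$, and \eqref{eq:comp} applies.
\end{proof}

\begin{dfn}
For geodesics $\sigma,\rho$ from $p$ of length at least $R>0$, set
\[
\Theta_R(\sigma,\rho)=\sup_{0<s,t\leq R}\wa_p(\sigma(s),\rho(t)).
\]
\end{dfn}

\begin{lem}\label{lem:theta}
The quantity $\Theta_R$ is non-decreasing in $R$ and has the following properties.
\begin{enumerate}
\item If $\sigma(s)\ll\rho(t)$ and $s>0$, then $\Theta_s(\sigma,\rho)\leq\wa_p(\sigma(s),\rho(t))<\log(t/s)$.
\item If $0<s<t\leq R$ and $\Theta_R(\sigma,\rho)<\log(t/s)$, then $\sigma(s)\ll\rho(t)$.
\item $\Theta_R$ is a finite pseudometric.
\item $\ma_p(\sigma,\rho)=\inf_R\Theta_R(\sigma,\rho)$.
\end{enumerate}
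\end{lem}
\begin{proof}
Items (1) and (2) follow from Lemma~\ref{lem:mono} and \eqref{eq:log}. For (3), we first observe that
\begin{equation}\label{eq:obs}
\sigma(e^{-\omega}R)\ll\rho(R)\ \text{ and }\ \rho(e^{-\omega}R)\ll\sigma(R)\quad\Longrightarrow\quad\Theta_R(\sigma,\rho)\leq\omega.
\end{equation}
Indeed, Lemma~\ref{lem:mono} handles the pairs with $\min\{s,t\}\leq e^{-\omega}R$, and \eqref{eq:log} handles the others. By continuity of $\tau$, the hypothesis of \eqref{eq:obs} holds for large $\omega$, so $\Theta_R$ is finite. Applying (2) twice shows that it also holds for every $\omega>\Theta_R(\sigma,\kappa)+\Theta_R(\kappa,\rho)$, where $\kappa$ is any third geodesic. This is the triangle inequality.

In (4) the inequality $\leq$ is clear. The other one follows from (1), because there are arbitrarily small $s,t>0$ with $\sigma(s)\ll\rho(t)$.
\end{proof}

\begin{pop}\label{pop:median}
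Let $p\ll x\ll y$, and let $m$ be the point at fraction $\lambda=|x|/(|x|+|y|)$ of a geodesic from $x$ to $y$. Then, for every $z\gg y$,
\[
\cosh\wa_p(m,z)\leq\frac{\cosh\wa_p(x,z)+\cosh\wa_p(y,z)}{2\cosh\frac12\wa_p(x,y)}.
\]
\end{pop}
\begin{proof}
Put $w=(1-\lambda)|x|=\lambda|y|$ and let $P,Q$ be as in \eqref{eq:stewart}. The definition of comparison angles gives
\begin{equation}\label{eq:PQ}
\begin{aligned}
P&=2w^2\bigl(1+\cosh\wa_p(x,y)\bigr)=4w^2\cosh^2\tfrac12\wa_p(x,y),\\
|z|^2+P-Q&=2w|z|\bigl(\cosh\wa_p(x,z)+\cosh\wa_p(y,z)\bigr).
\end{aligned}
\end{equation}
Since $|m|+\tau(m,z)\leq|z|$, the function $r\mapsto(|z|^2+r^2-\tau(m,z)^2)/r$ is non-increasing on $(0,|m|]$. Hence
\begin{equation}\label{eq:PQ2}
\cosh\wa_p(m,z)\leq\frac{|z|^2+P'-Q'}{2|z|\sqrt{P'}}\qquad\text{whenever }0<P'\leq|m|^2\text{ and }Q'\leq\tau(m,z)^2.
\end{equation}
So far no curvature bound has been used. By \eqref{eq:stewart}, we may take $P'=P$ and $Q'=Q$.
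\end{proof}

\section{The space of virtual rays}

We now complete the set of geodesics from $p$ with respect to the pseudometrics $\Theta_R$.

\begin{dfn}
A \textit{virtual ray} at $p$ is a sequence $\va=(\alpha_n)$ of geodesics from $p$ whose lengths tend to $\infty$ and which is Cauchy for every $\Theta_R$. We put
\[
\Theta_R(\va,\vb)=\lim_{n\to\infty}\Theta_R(\alpha_n,\beta_n),\qquad\Theta(\va,\vb)=\sup_R\Theta_R(\va,\vb),
\]
and similarly $\Theta_R(\sigma,\va)=\lim_n\Theta_R(\sigma,\alpha_n)$ for a geodesic $\sigma$ of length at least $R$. Identifying virtual rays with $\Theta=0$ yields an extended metric space $(V_p,\Theta)$. A ray from $p$ defines a point of $V_p$ through its initial segments.
\end{dfn}

\begin{thm}\label{thm:virtual}
Every finiteness component of $V_p$ is a complete, geodesic $\CAT(-1)$ space.
\end{thm}
\begin{proof}
Let $(\va^k)$ be a Cauchy sequence in $V_p$. Choose geodesics $\sigma_k$ of length at least $k$ with $\Theta_k(\sigma_k,\va^k)<1/k$. They form a virtual ray $\va$, and for all $R$ and $j$,
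\[
\Theta_R(\va,\va^j)=\lim_k\Theta_R(\va^k,\va^j)\leq\limsup_k\Theta(\va^k,\va^j).
\]
Thus $\va^j\to\va$, and $V_p$ is complete.

It remains to verify \eqref{eq:cat}. Let $\theta=\Theta(\va,\vb)<\infty$. Passing to subsequences, we may assume that $\alpha_n,\beta_n$ have length at least $n^2$ and that $\Theta_{n^2}(\alpha_n,\va)$ and $\Theta_{n^2}(\beta_n,\vb)$ are at most $1/n$. Then $\theta_n:=\Theta_n(\alpha_n,\beta_n)\to\theta$. Put $c=e^{\theta+3}$. For $n>c$, Lemma~\ref{lem:theta}(2) gives
\[
x_n:=\alpha_n(n)\ll y_n:=\beta_n(cn).
\]
Let $m_n$ be the point between $x_n$ and $y_n$ given by Proposition~\ref{pop:median}, and let $\mu_n$ be a geodesic from $p$ to $m_n$. Its length exceeds $n$.

Suppose that $\zeta$ is a geodesic from $p$ of length at least $n^2$ with $\Theta_{n^2}(\beta_n,\zeta)<\log(n/c)$. Then $y_n\ll\zeta(n^2)$. Proposition~\ref{pop:median} with $z=\zeta(n^2)$, together with Lemma~\ref{lem:theta}(1), gives
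\begin{equation}\label{eq:key}
\cosh\Theta_n(\mu_n,\zeta)\leq\frac{\cosh\Theta_{n^2}(\alpha_n,\zeta)+\cosh\Theta_{n^2}(\beta_n,\zeta)}{2\cosh(\theta_n/2)}.
\end{equation}
We apply this three times. Each time $\Theta_{n^2}(\beta_n,\zeta)$ stays bounded, so \eqref{eq:key} is available for large $n$.

First take $\zeta=\alpha_n$ and $\zeta=\beta_n$. Since $1+\cosh\theta=2\cosh^2(\theta/2)$, there is a sequence $\varepsilon_n\searrow0$ such that
\[
\Theta_n(\mu_n,\va)\leq\theta/2+\varepsilon_n,\qquad\Theta_n(\mu_n,\vb)\leq\theta/2+\varepsilon_n.
\]

Next take $\zeta=\mu_k$ with $k\geq n^2$. By the last inequalities, $\Theta_{n^2}(\alpha_n,\mu_k)$ and $\Theta_{n^2}(\beta_n,\mu_k)$ are at most $\theta/2+\varepsilon_n+1/n$. Hence
\[
\delta_n:=\sup_{k\geq n^2}\Theta_n(\mu_n,\mu_k)\longrightarrow0.
\]
For $R\leq n$ and $k,l\geq n^2$ we get $\Theta_R(\mu_k,\mu_l)\leq2\delta_n$. Therefore $\mathbf m=(\mu_n)$ is a virtual ray.

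Finally, let $\mathbf z$ lie in the component of $\va$, and choose $\zeta_n$ with $\Theta_{n^2}(\zeta_n,\mathbf z)\leq1/n$. For every $R$, \eqref{eq:key} gives
\[
\cosh\Theta_R(\mathbf m,\mathbf z)\leq\limsup_n\cosh\Theta_n(\mu_n,\zeta_n)\leq\frac{\cosh\Theta(\va,\mathbf z)+\cosh\Theta(\vb,\mathbf z)}{2\cosh(\theta/2)}.
\]
Let $R\to\infty$ and apply Lemma~\ref{lem:cat}.
\end{proof}

\section{Doppler metric and angular metric in the timelike ideal boundary}\label{sec:doppler}

We first move a ray to the base point. Under compactness assumptions this is done in \cite[Proposition~5.9]{split} and \cite[Proposition~3.9]{BCP}, and the second half of the next proof follows the latter.

\begin{lem}\label{lem:track}
Let $\gamma$ be a ray with $p\in I^-(\gamma)$, and for large $n$ let $\sigma_n$ be a geodesic from $p$ to $\gamma(n)$. Then $\gamma^p:=(\sigma_n)$ is a virtual ray. Moreover, there is $c>0$ such that, for each $s>0$ and all sufficiently large $n$,
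\[
\sigma_n(s)\ll\gamma(s+c),\qquad\gamma(s)\ll\sigma_n(s+c).
\]
\end{lem}
\begin{proof}
An integer shift of $\gamma$ only changes $c$, so we assume $p\ll\gamma(0)$. Put $L(t)=|\gamma(t)|$. Since $L(t)^2-t^2$ is concave, there is $b$ with $t<L(t)\leq t+b$ for all $t$. For $t<t'$ it follows that
\[
\cosh\wa_p(\gamma(t),\gamma(t'))-1=\frac{(L(t')-L(t))^2-(t'-t)^2}{2L(t)L(t')}\leq\frac{b}{L(t)}.
\]
By Lemma~\ref{lem:theta}(1), $(\sigma_n)$ is a virtual ray. The case $t=0$ shows that $\wa_p(\gamma(0),\gamma(n))$ is bounded. By Lemma~\ref{lem:mono} and \eqref{eq:log}, there is therefore $c_0$ such that $\gamma(0)\ll\sigma_n(c_0)$ for all $n>c_0$.

Now use \eqref{eq:comp} and the homothety property with $\lambda=s/n$. The triangle $p\ll\gamma(0)\ll\gamma(n)$ gives $\sigma_n(s)\leq\sigma_n(sL(n)/n)\ll\gamma(s)$. The triangle $\gamma(0)\ll\sigma_n(c_0)\ll\gamma(n)$ gives
\[
\gamma(s)\ll\sigma_n\bigl(c_0+s(L(n)-c_0)/n\bigr),
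\]
and the last parameter is at most $s+c_0+1$ once $n\geq sb$.
\end{proof}

\begin{pop}\label{pop:embed}
If $p\in I^-(\alpha)\cap I^-(\beta)$, then $D(\alpha,\beta)=\Theta(\alpha^p,\beta^p)$. If this number is $0$, then $\alpha$ and $\beta$ are asymptotic.
\end{pop}
\begin{proof}
Write $\alpha^p=(\alpha_n)$ and $\beta^p=(\beta_n)$, and let $c$ be valid for both in Lemma~\ref{lem:track}. If $\Theta(\alpha^p,\beta^p)<\omega$, then for each $s$ and large $n$,
\[
\alpha(s)\ll\alpha_n(s+c)\ll\beta_n\bigl(e^\omega(s+c)\bigr)\ll\beta\bigl(e^\omega(s+c)+c\bigr).
\]
So $D(\alpha,\beta)\leq\omega$. If $\Theta(\alpha^p,\beta^p)=0$, we may replace $e^\omega(s+c)$ by $s+c+1$ and exchange the two rays, which shows that they are asymptotic.

Conversely, if $D(\alpha,\beta)<\omega$, then for each large $s$ and large $n$,
\[
\alpha_n(s)\ll\alpha(s+c)\ll\beta\bigl(e^\omega(s+c)\bigr)\ll\beta_n\bigl(e^\omega(s+c)+c\bigr).
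\]
By Lemma~\ref{lem:theta}(1), $\Theta_s(\alpha^p,\beta^p)\leq\log\bigl((e^\omega(s+c)+c)/s\bigr)$. Let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
If $D(\alpha,\beta)<\infty$, then $\alpha(0)\in I^-(\alpha)\cap I^-(\beta)$. Proposition~\ref{pop:embed} with $p=\alpha(0)$ shows that $D(\beta,\alpha)=D(\alpha,\beta)$, and that this vanishes only for asymptotic rays. So $D$ is an extended metric, and all points of a finiteness component have the same past. For $p$ in that past, $\gamma\mapsto\gamma^p$ embeds the component isometrically in $V_p$, and Theorem~\ref{thm:virtual} applies.
\end{proof}

The next proposition is the only place where diamond completeness enters.

\begin{pop}\label{pop:real}
If $Y$ is diamond complete, every point of $V_p$ is represented by a ray from $p$.
\end{pop}
\begin{proof}
Let $(\sigma_n)$ be a virtual ray, $j$ a positive integer and $R=3j$. Choose $n_1<n_2<\cdots$ such that $\Theta_R(\sigma_n,\sigma_{n'})<2^{-k-1}$ for $n,n'\geq n_k$, and put
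\[
a_k=\sigma_{n_k}\bigl(je^{-2^{-k}}\bigr),\qquad b_k=\sigma_{n_k}\bigl(je^{2^{-k}}\bigr).
\]
By Lemma~\ref{lem:theta}(2), $a_k\ll a_{k+1}\ll b_{k+1}\ll b_k$, and clearly $\tau(a_k,b_k)\to0$. Let $z_j$ lie between all the $a_k$ and all the $b_k$. Then $|z_j|=j$, and Lemma~\ref{lem:theta}(2) shows that, for each $\varepsilon\in(0,1)$,
\[
\sigma_n(j-\varepsilon)\ll z_j\ll\sigma_n(j+\varepsilon)\qquad\text{for large }n.
\]
Hence $\tau(z_j,z_{j+1})\geq1$, and equality holds because $|z_{j+1}|-|z_j|=1$. So there is a ray $\gamma$ from $p$ with $\gamma(j)=z_j$ for all $j$. For fixed $R$ and $j\geq R+1$, Lemma~\ref{lem:theta}(1) gives $\limsup_n\Theta_R(\sigma_n,\gamma)\leq\log(j/(j-1))$. Letting $j\to\infty$ shows that $\gamma$ represents $(\sigma_n)$.
\end{proof}

Suppose that $Y$ is diamond complete. By Propositions~\ref{pop:embed} and~\ref{pop:real}, the set $\{\xi\in\bd^+Y:p\in I^-(\xi)\}$ with the metric $D$ is isometric to $V_p$, and each of its points has a representative starting at $p$. Any two such representatives are at $\Theta$-distance $0$. By Lemma~\ref{lem:theta}(4), the angular distance is therefore well defined. Since the above set is a union of finiteness components, Theorem~\ref{thm:A}(2) follows from Theorem~\ref{thm:virtual} and the next result. It replaces \cite[Propositions~5.2 and~5.7]{BCP}, which use global hyperbolicity.

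\begin{pop}
If $Y$ is diamond complete, then $\ma=D$ on $\bd^+Y$.
\end{pop}
\begin{proof}
Let $\xi,\eta\in\bd^+Y$. If their pasts are disjoint, both distances are infinite. Otherwise let $\alpha,\beta$ be representatives starting at a point $p$ of the common past. Then $\ma_p(\alpha,\beta)\leq\Theta(\alpha,\beta)=D(\xi,\eta)$, so $\ma\leq D$.

Now assume $\ma(\xi,\eta)<\omega<\infty$. We claim that
\begin{equation}\label{eq:claim}
s>0\ \text{ and }\ \alpha(s)\ll\beta(t)\quad\Longrightarrow\quad\wa_p(\alpha(s),\beta(t))\leq\omega.
\end{equation}
The point $x=\alpha(s)$ lies in the common past, so the angle at $x$ between $\alpha(s+\cdot)$ and a representative of $\eta$ is less than $\omega$. That representative equals $\beta^x$ in $V_x$. By Lemma~\ref{lem:theta}(4) at $x$, there are $R>0$, $T\geq t$ and a geodesic $\rho$ from $x$ to $\beta(T)$, of length $L\geq R$, with $\Theta_R(\alpha(s+\cdot),\rho)<\omega$. For small $h>0$ we obtain
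\[
\tau(\alpha(s+h),\beta(T))\geq\sqrt{R^2+h^2-2Rh\cosh\omega}+L-R=L-h\cosh\omega+O(h^2).
\]
So the concave function $\phi(u)=\tau(\alpha(u),\beta(T))^2-u^2$ has right derivative at least $-2L\cosh\omega-2s$ at $s$. Concavity gives $\phi(s)-\phi(0)\geq-2sL\cosh\omega-2s^2$, that is,
\[
T^2+s^2-L^2\leq2sL\cosh\omega+2s^2\leq2sT\cosh\omega,
\]
where we used $L+s\leq T$. Thus $\wa_p(x,\beta(T))\leq\omega$, and Lemma~\ref{lem:mono} yields \eqref{eq:claim}.

Fix $t>0$ and let $s_*=\sup\{s:\alpha(s)\ll\beta(t)\}\in(0,t]$. By continuity of $\tau$ and \eqref{eq:claim},
\[
0=\tau(\alpha(s_*),\beta(t))^2\geq s_*^2+t^2-2s_*t\cosh\omega=(s_*-e^{-\omega}t)(s_*-e^{\omega}t).
\]
Hence $s_*\geq e^{-\omega}t$ for every $t$, which gives $D(\xi,\eta)\leq\omega$.
\end{proof}

\section{Asymptotic curvature bounds}

In this section we drop the global curvature bound and prove Theorem~\ref{thm:B}.

\begin{dfn}\label{def:asym}
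A space $Y$ satisfying (G) is \textit{asymptotically $\CBA(0)$ along a ray $\gamma$} if, for every $p\in I^-(\gamma)$ and $\delta>0$, there is a non-increasing function $E\colon(0,\infty)\to(0,\infty)$ with $\int_1^\infty E(r)\,dr/r<\infty$ and the following property. For all large $r$,
\[
\tau(q_1,q_2)\geq\bar\tau(\bar q_1,\bar q_2)-rE(r)
\]
whenever $q_1,q_2$ lie on two different sides, both of length at least $\delta r$, of a timelike triangle in $J(p,\gamma(r))$.
\end{dfn}

Note that $E(r)\to0$, and that $\sum_{j\geq1}E(2^jr)\to0$ as $r\to\infty$. Let $Y$ and $\gamma$ be as in Theorem~\ref{thm:B}, and let $\mathcal R$ be the set of rays $\zeta$ with $D(\zeta,\gamma)<\infty$. For such a ray, $J(p,\zeta(r))\subset J(p,\gamma(Cr))$ for some $C$ and all large $r$. Hence $Y$ is asymptotically $\CBA(0)$ along every ray in $\mathcal R$. In this section, ``comparison'' refers to Definition~\ref{def:asym}.

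\subsection{Comparison along a ray}
In the next three lemmata, $\zeta\in\mathcal R$ and $p\ll\zeta(0)$.

\begin{lem}\label{lem:a}
One has $|\zeta(t)|=t+o(t)$. Moreover, if $\rho_t$ is a geodesic from $p$ to $\zeta(t)$ and $0<\lambda<\lambda'<1$, then $\rho_t(\lambda t)\ll\zeta(\lambda't)$ and $\zeta(\lambda t)\ll\rho_t(\lambda't)$ for all large $t$.
\end{lem}
\begin{proof}
Put $\ell(t)=|\zeta(t)|/t\geq1$. Compare $p$ and $\zeta(t/2)$ in the triangle $p\ll\zeta(t/4)\ll\zeta(t)$. By Stewart's formula, the model time separation has square
\[
\tfrac23|\zeta(t/4)|^2+\tfrac13|\zeta(t)|^2-\tfrac18t^2\geq t^2\bigl(\tfrac13\ell(t)^2-\tfrac1{12}\bigr).
\]
Therefore $\ell(t)^2\leq\frac14+\frac34\bigl(\ell(t/2)+2E(t)\bigr)^2$ for large $t$. Since $\ell$ is continuous and $E\to0$, this shows first that $\ell$ is bounded near infinity, and then that $\limsup\ell\leq1$.

It follows that the comparison angle at the future vertex of the triangle $p\ll\zeta(0)\ll\zeta(t)$ tends to $0$. So both pairs in the statement have model time separation $(\lambda'-\lambda)t+o(t)$, while the comparison error is $o(t)$.
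\end{proof}

\begin{lem}\label{lem:b}
Let $p\ll x_n\ll\zeta(t_n)$ with $|x_n|\to\infty$ and $t_n=O(|x_n|)$. If $\omega>\limsup_n\wa_p(x_n,\zeta(t_n))$, then for large $n$,
\[
\zeta(e^{-\omega}|x_n|)\ll x_n\ll\zeta(e^{\omega}|x_n|).
\]
\end{lem}
\begin{proof}
Arguing along subsequences, we may assume $|x_n|/t_n\to\kappa\in(0,1]$. Choose $\omega'$ strictly between the upper limit and $\omega$. Comparison in the triangle $p\ll x_n\ll\zeta(t_n)$ gives $\rho_{t_n}(e^{-\omega'}\kappa t_n)\ll x_n$, and also $x_n\ll\rho_{t_n}(e^{\omega'}\kappa t_n)$ if $e^{\omega'}\kappa<1$. Indeed, the model time separations are bounded below by a positive multiple of $t_n$. Lemma~\ref{lem:a} lets us pass from $\rho_{t_n}$ to $\zeta$. If $e^{\omega'}\kappa\geq1$, the second relation holds because $e^\omega|x_n|>t_n$ for large $n$.
\end{proof}

The integral condition is used in the following lemma, which transfers a timelike relation from one large scale to smaller ones.

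\begin{lem}\label{lem:c}
Let $1\leq c<c'$. There is $s_0$ such that every geodesic $\sigma$ from $p$ with $\sigma(s_1)\ll\zeta(cs_1)$ for some $s_1$ satisfies $\sigma(s)\ll\zeta(c's)$ for all $s\in[s_0,s_1/2]$.
\end{lem}
\begin{proof}
Let $E$ correspond to $\zeta$, $p$ and $\delta=1/c'$. Suppose that $\sigma(s)\ll\zeta(t)$ with $s\leq t\leq c's$, and let $\lambda\in[\frac14,\frac12]$. Put $h=2c'sE(c's)$, and assume $s$ so large that comparison holds with $r=c's$ and $h<s/4$. The comparison error is then $h/2$. Let $L=|\zeta(t)|\geq t$.

In the triangle $p\ll\sigma(s)\ll\zeta(t)$, the homothety property shows that the model time separation from $\sigma(\lambda s)$ to $\rho_t(\lambda L+h)$ is at least $h$. In the triangle $p\ll\zeta(0)\ll\zeta(t)$, the same property at fraction $\lambda+h/L$ gives this bound from $\rho_t(\lambda L+h)$ to $\zeta(\lambda t+2h)$. Hence
\[
\sigma(\lambda s)\ll\zeta(\lambda t+2h).
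\]
Thus replacing $s$ by $\lambda s$ increases the ratio of the two parameters by at most $16c'E(c's)$.

Any $s\in[s_0,s_1/2]$ is reached from $s_1$ by one such step followed by steps with $\lambda=\frac12$. The total increase of the ratio is at most $16c'\sum_{j\geq1}E(2^jc's_0)$. For large $s_0$ this is less than $c'-c$, so the ratio stays in $[c,c']$ throughout.
\end{proof}

\subsection{The Doppler pseudometric}

\begin{pop}\label{pop:limit}
On $\mathcal R$, the function $D$ is finite and symmetric, and all rays have the same past. If $\alpha,\beta\in\mathcal R$, $p\ll\alpha(0)$, $p\ll\beta(0)$ and $c>e^{D(\alpha,\beta)}$, then
\[
\lim_{t\to\infty}\wa_p(\alpha(t),\beta(ct))=D(\alpha,\beta).
\]
\end{pop}
\begin{proof}
Let $\alpha,\beta\in\mathcal R$ with $D(\alpha,\beta)<\omega<\omega'$. After shifting the rays, there is a point $p$ with $p\ll\alpha(0)$ and $p\ll\beta(0)$. By \eqref{eq:log} and Lemma~\ref{lem:a}, $\limsup_t\wa_p(\alpha(t),\beta(e^\omega t))\leq\omega$. Lemma~\ref{lem:b}, applied to arbitrary sequences of parameters, gives $\beta(e^{-\omega'}t)\ll\alpha(t)$ for large $t$. So $D(\beta,\alpha)\leq D(\alpha,\beta)$. In particular $D(\gamma,\alpha)<\infty$ for every $\alpha\in\mathcal R$, and the first assertion follows.

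Put $\theta=D(\alpha,\beta)$. Suppose that the lower limit of the angles is less than some $\omega<\theta$. By Lemmata~\ref{lem:a} and~\ref{lem:b}, $\alpha(t_n)\ll\beta(e^\omega t_n)$ along a sequence $t_n\to\infty$. This remains true if we shift $\beta$ so that $\alpha(0)\ll\beta(0)$. Lemma~\ref{lem:c}, with base point $\alpha(0)$ and $\sigma=\alpha$, then gives $\theta\leq\omega$, a contradiction.

For the upper limit, let $\theta<\omega<\log c$ and $u=ce^{-\omega}t>t$. For large $t$ we have the triangle $\alpha(0)\ll\alpha(u)\ll\beta(ct)$. Lemma~\ref{lem:a} with base point $\alpha(0)$ gives $\tau(\alpha(0),\beta(ct))=ct+o(t)$. By \eqref{eq:log}, the comparison angle at $\alpha(0)$ is at most $\omega+o(1)$. Comparison now yields
\[
\tau(\alpha(t),\beta(ct))\geq t\sqrt{1+c^2-2c\cosh\omega}-o(t).
\]
Together with Lemma~\ref{lem:a} at $p$, this bounds the upper limit by $\omega$.
\end{proof}

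From now on we fix $p$ in the common past and shift the given rays so that they start in $I^+(p)$.

\begin{lem}\label{lem:d}
Let $x_n\in I^+(p)$ with $|x_n|\to\infty$, and for $\zeta\in\mathcal R$ put
\[
H(\zeta)=\inf\bigl\{\omega\geq0:\ x_n\ll\zeta(e^\omega|x_n|)\text{ for all large }n\bigr\}.
\]
If $H(\gamma)<\infty$, there is $\mu\in\mathcal R$ such that $D(\mu,\zeta)\leq H(\zeta)$ for all $\zeta\in\mathcal R$.
\end{lem}
\begin{proof}
Let $\sigma_n$ be a geodesic from $p$ to $x_n$. If $\omega>H(\zeta)$, Lemma~\ref{lem:c} shows that, for each large integer $j$,
\begin{equation}\label{eq:desc}
\sigma_n(j)\ll\zeta(e^\omega j)\qquad\text{for all large }n.
\end{equation}
For $\zeta=\gamma$, this confines $\sigma_n(j)$ to a compact diamond. Along a diagonal subsequence, $\sigma_n(j)\to z_j$ for all large $j$. By continuity, $|z_j|=j$ and $\tau(z_j,z_{j+1})=1$, so there is a ray $\mu$ from $p$ with $\mu(j)=z_j$ for large $j$. Since $\tau(z_{j-1},\sigma_n(j))\to1$ along the subsequence, \eqref{eq:desc} gives $\mu(j-1)\ll\zeta(e^\omega j)$ for large $j$. Hence $D(\mu,\zeta)\leq\omega$. The case $\zeta=\gamma$ shows that $\mu\in\mathcal R$.
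\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{pop:limit}, $D$ is a pseudometric on $\mathcal R$. We check the hypotheses of Lemma~\ref{lem:cat}.

Let $(\alpha_k)$ be a Cauchy sequence. Choose $t_k\geq k$ so large that $x_k=\alpha_k(t_k)$ satisfies $x_k\ll\zeta(e^{D(\alpha_k,\zeta)+1/k}t_k)$ for $\zeta\in\{\gamma,\alpha_1,\dots,\alpha_k\}$. Since $|x_k|\geq t_k$, Lemma~\ref{lem:d} gives $\mu\in\mathcal R$ with $D(\mu,\alpha_j)\leq\limsup_kD(\alpha_k,\alpha_j)$. Thus $\alpha_j\to\mu$.

Next let $\alpha,\beta\in\mathcal R$ and $c>e^{D(\alpha,\beta)}$. For large $n$, put $x_n=\alpha(n)\ll y_n=\beta(cn)$, and let $m_n$ be the point at fraction $|x_n|/(|x_n|+|y_n|)$ of a geodesic between them. Given $\zeta\in\mathcal R$, choose $C>ce^{D(\beta,\zeta)}$ and put $z_n=\zeta(Cn)$. By Lemma~\ref{lem:a} and Proposition~\ref{pop:limit}, all sides of the triangles $p\ll x_n\ll y_n$ and $x_n\ll y_n\ll z_n$ have lengths comparable to $n$. Hence both inequalities \eqref{eq:stewart} hold up to $o(n^2)$. By \eqref{eq:PQ}, \eqref{eq:PQ2} and Proposition~\ref{pop:limit},
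\[
\limsup_n\cosh\wa_p(m_n,z_n)\leq\frac{\cosh D(\alpha,\zeta)+\cosh D(\beta,\zeta)}{2\cosh\frac12D(\alpha,\beta)}.
\]
Let $H$ be the function of Lemma~\ref{lem:d} for the sequence $(m_n)$, which does not depend on $\zeta$. By Lemma~\ref{lem:b}, $\cosh H(\zeta)$ is at most the right-hand side above. The ray $\mu$ of Lemma~\ref{lem:d} therefore satisfies \eqref{eq:cat}.
\end{proof}

\subsection{Examples}
The next result involves no derivatives of the metric. It applies, for instance, to $h_t=f(t)^2|dx|^2$ with $f(t)=1+\sin(t^2)/(2+t)$, for which the timelike sectional curvature $f''/f$ is unbounded above and below.

\begin{pop}\label{pop:example}
Let $g=-dt^2+h_t$ be a smooth metric on $(0,\infty)\times\R^k$. Suppose that, for some $C\geq1$ and $a\in(0,1]$, all tangent vectors $v$ of $\R^k$ satisfy
\[
C^{-1}\|v\|^2\leq h_t(v,v)\leq C\|v\|^2,\qquad\bigl|h_t(v,v)-\|v\|^2\bigr|\leq Ct^{-a}\|v\|^2,
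\]
where $\|\cdot\|$ is the Euclidean norm. Then Theorem~\ref{thm:B} applies to every vertical ray $\gamma$.
\end{pop}
\begin{proof}
Causal curves have bounded coordinate speed. So the spacetime is globally hyperbolic, and $J(p,\gamma(r))$ has Euclidean diameter $O(r)$. Let $\langle\cdot,\cdot\rangle$ be the Minkowski product, positive on timelike vectors, let $N(v)=\langle v,v\rangle$, and put $\varepsilon=r^{-a/2}$. On $\{t\geq\sqrt r\}$, the metric $g$ lies between the flat metrics $-dt^2+(1\pm C\varepsilon)|dx|^2$. The part of a causal curve in $\{t\leq\sqrt r\}$ has Euclidean and Lorentzian length $O(\sqrt r)$. Hence, for $x,y\in J(p,\gamma(r))$,
\begin{equation}\label{eq:flat}
\tau(x,y)^2\geq N(y-x)-O(\varepsilon r^2)\ \text{ if }t(x)\leq t(y),\qquad\tau(x,y)^2\leq N(y-x)+O(\varepsilon r^2)\ \text{ if }x\ll y.
\end{equation}

Let $q$ lie at fraction $\lambda$ of a side from $x$ to $y$ of length at least $\delta r$. Put $u=y-x$ and $v=q-x-\lambda u$. Applying \eqref{eq:flat} to the three pairs among $x,q,y$ shows that $2\lambda\langle u,v\rangle+N(v)$ and $-2(1-\lambda)\langle u,v\rangle+N(v)$ are $O(\varepsilon r^2)$. So the same is true of $\langle u,v\rangle$ and $N(v)$. As $u/r$ stays in a compact set of timelike vectors, $\|v\|=O(\sqrt\varepsilon\,r)$.

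Products of differences of affine combinations of the vertices are linear in the values of $N$ on the three sides. It follows that $N(q_2-q_1)$ and $\langle q_2-q_1,u\rangle$ agree with their values in the comparison triangle up to $O(\sqrt\varepsilon\,r^2)$. If $\bar\tau(\bar q_1,\bar q_2)\geq K\varepsilon^{1/4}r$ with $K$ large, both are positive. Then $t(q_1)<t(q_2)$, and \eqref{eq:flat} gives $\tau(q_1,q_2)^2\geq\bar\tau(\bar q_1,\bar q_2)^2-O(\sqrt\varepsilon\,r^2)$. Thus we may take for $E(r)$ a multiple of $r^{-a/8}$.
\end{proof}

\section{Timelike ideal boundaries of Minkowski cones}

We now prove the converse part of Theorem~\ref{thm:A}. The construction and its curvature bound come from \cite[Section~2]{AGKS}. We repeat the argument because we need the bound globally.

\begin{proof}[Proof of the converse in Theorem~\ref{thm:A}]
Let $(X,d)$ be the given extended metric space. Endow $Y=(0,\infty)\times X$ with the metric $|\log(t/s)|+\min\{1,d(x,y)\}$. Declare $(s,x)\leq(t,y)$ if $\log(t/s)\geq d(x,y)$, and $(s,x)\ll(t,y)$ if the inequality is strict. For causally related points put
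\[
\tau((s,x),(t,y))=\sqrt{s^2+t^2-2st\cosh d(x,y)},
\]
and put $\tau=0$ otherwise. This function is finite and continuous.

Any three points of a finiteness component of $X$ embed isometrically in $\mathbb H^2\subset\R^{2,1}$, and the map $(s,x)\mapsto s\bar x$ preserves $\leq$ and $\tau$. This proves the reverse triangle inequality. It also shows that the only maximal curve from $(s,x)$ to $(t,y)\gg(s,x)$ is the straight timelike segment in the flat sector $(0,\infty)\times[x,y]$. For a timelike triangle, the same map produces a comparison triangle in a timelike plane of $\R^{2,1}$. Corresponding points have equal first coordinates, and their second coordinates correspond in the hyperbolic comparison triangle. Since $\tau$ is non-increasing in $d$, the $\CAT(-1)$ inequality gives \eqref{eq:comp}.

If $(s_k,x_k)$ is increasing and bounded above, then $s_k$ converges and $\sum_k d(x_k,x_{k+1})<\infty$. By Lemma~\ref{lem:dc}, $Y$ is diamond complete.

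Let $\gamma=(r,\beta)$ be a ray. Its initial segments are straight, so $r(t)^2=t^2+2bt+r(0)^2$ for some $b$. Hence $r(t)/t\to1$, and
\[
\cosh d(\beta(s),\beta(t))=\frac{st+b(s+t)+r(0)^2}{r(s)r(t)}\longrightarrow1\qquad\text{as }s,t\to\infty.
\]
So $\beta(t)$ converges to some $x\in X$. For the ray $\gamma_x(t)=(1+t,x)$, the definition of $\ll$ gives $D(\gamma,\gamma_x)=0$ and $D(\gamma_x,\gamma_y)=d(x,y)$. By parts (1) and (2), $x\mapsto\gamma_x$ induces an isometry onto $(\bd^+Y,\ma)$.
\end{proof}

\begin{rem}\label{rem:sharp}
Diamond completeness cannot be omitted from Theorem~\ref{thm:A}(2). Let $F\subset\ell^2$ be the subspace of finitely supported sequences. In $\prescript{-}{}{\R}\times F$, geodesics are straight segments and every triangle is flat. The boundary is the hyperboloid of future unit vectors with its hyperbolic metric, which is not complete.

Also, a proper space is separable, so it has at most continuum many rays. A complete $\R$-tree of larger cardinality is thus the boundary of a space covered by Theorem~\ref{thm:A}, but of no space covered by \cite[Theorem~1.2]{BCP}.
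\end{rem}

\section{Timelike ideal boundaries of generalized cones}

Let $Y=\prescript{-}{}{I}\times_fX$ be as in Theorem~\ref{thm:C}. No curvature bound on $Y$ is assumed in this section. We use two facts from \cite[Section~3]{AGKS}. First,
\begin{equation}\label{eq:chron}
(s,x)\ll(t,y)\iff d(x,y)<\int_s^t\frac{dv}{f(v)}.
\end{equation}
Second, if $\gamma=(\alpha,\beta)$ is a geodesic, then $\beta$ is minimizing with speed $A/f(\alpha)^2$ for a constant $A\geq0$, and $\dot\alpha=\sqrt{1+A^2/f(\alpha)^2}$ \cite[Theorem~3.29]{AGKS}.

Conversely, every such curve is a geodesic. Indeed, along any causal curve with fiber speed $v$,
\[
\sqrt{\dot\alpha^2-f^2v^2}\leq\dot\alpha\sqrt{1+A^2/f^2}-Av,
\]
with equality along $\gamma$; now integrate. The proper time needed to reach height $t$ is $\int^tf/\sqrt{f^2+A^2}$. For $A>0$, this diverges as $t\to\infty$ if and only if $\int^\infty f=\infty$.

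Along $\gamma$, let $r(s)$ be the length of $\beta|_{[0,s]}$, let $u(s)=\int_{\alpha(0)}^{\alpha(s)}1/f$, and let $w=u-r$. With $f$ evaluated at $\alpha(s)$,
\begin{equation}\label{eq:ruw}
\dot r=\frac{A}{f^2},\qquad\dot u=\frac{\sqrt{f^2+A^2}}{f^2},\qquad\dot w=\frac1{\sqrt{f^2+A^2}+A}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In cases (1)--(3), $f$ is non-increasing, so $\dot w$ is bounded below along each ray. If $A>0$, then $\beta=c\circ r$ for a geodesic ray $c$ of $X$; we denote its class by $\Xi\in\bd X$. Two rays with the same $A$, and with the same $\Xi$ if $A>0$, are asymptotic. Indeed, after shifts they have the same $\alpha$, and for a constant $C$ and all large $k$,
\[
d(\beta_1(s),\beta_2(s+k))\leq C+r(s+k)-r(s)<u(s+k)-u(s)\qquad\text{for all }s.
\]
This proves (1), where only $A=0$ occurs.

In cases (2) and (3), all values of $A$ and $\Xi$ occur. It remains to compute $D$, which will turn out to be positive for distinct parameters. We may use rays $\gamma_1,\gamma_2$ with a common starting point \cite[Proposition~II.8.2]{BH}. By \eqref{eq:chron}, the relation $\gamma_1(s)\ll\gamma_2(ks)$ means
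\begin{equation}\label{eq:rel}
d\bigl(c_1(r_1(s)),c_2(r_2(ks))\bigr)<u_2(ks)-u_1(s).
\end{equation}
Recall that the Euclidean comparison angle between $c_1(r)$ and $c_2(r')$ at their common origin tends to $\varphi:=\ma(\Xi_1,\Xi_2)$ as $r,r'\to\infty$ \cite[Proposition~II.9.8]{BH}.

\smallskip
\textit{Case (3).} Put $\sinh\theta_i=A_i/L$. By \eqref{eq:ruw}, $Lr_i(s)/s\to\sinh\theta_i$ and $Lu_i(s)/s\to\cosh\theta_i$. Let $e_1,e_2\in\mathbb H^2\subset\R^{2,1}$ have distances $\theta_1,\theta_2$ from $(1,0,0)$ and subtend the angle $\varphi$ there. After multiplication by $L/s$, the two sides of \eqref{eq:rel} converge to the norm of the spatial part of $ke_2-e_1$ and to its time component, respectively. So \eqref{eq:rel} eventually holds if $\log k>d_{\mathbb H^2}(e_1,e_2)$, and eventually fails if $\log k<d_{\mathbb H^2}(e_1,e_2)$. Hence
\[
\cosh D(\gamma_1,\gamma_2)=\cosh\theta_1\cosh\theta_2-\sinh\theta_1\sinh\theta_2\cos\varphi,
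\]
which is the metric of the hyperbolic cone.

\smallskip
\textit{Case (2).} For every ray, $\dot u\to\infty$. If $A>0$, then $\dot\alpha\to\infty$, $\dot r\to\infty$ and $w(s)/s\to1/(2A)$.

If $A_1=0<A_2$, then \eqref{eq:rel} reads $u_1(s)<w_2(ks)$. If $A_2=0<A_1$, it implies $\alpha_1(s)<\alpha_2(ks)=O(s)$. If $A_1,A_2>0$ and $\varphi>0$, its left-hand side is eventually at least $r_2(ks)-r_1(s)\cos(\varphi/2)$, so it implies
\[
r_1(s)\bigl(1-\cos(\varphi/2)\bigr)<w_2(ks)-w_1(s)=O(s).
\]
Each of these inequalities fails for large $s$, so $D(\gamma_1,\gamma_2)=\infty$ in all three situations.

Let now $A_1,A_2>0$ and $\Xi_1=\Xi_2$, so that $c_1=c_2$. Then \eqref{eq:rel} is equivalent to
\[
0<w_2(ks)-w_1(s)<2\bigl(u_2(ks)-u_1(s)\bigr).
\]
The first inequality eventually holds if $k>A_2/A_1$ and fails if $k<A_2/A_1$. The ray $\gamma_i$ reaches height $t$ at proper time $(1+o(1))A_i^{-1}\int^tf$. Hence $u_1(s)=u_2(k(s)s)$ with $k(s)\to A_1/A_2$. So $u_2(ks)-u_1(s)$ is eventually negative if $k<A_1/A_2$, and grows faster than linearly if $k>A_1/A_2$. We conclude that
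\[
D(\gamma_1,\gamma_2)=|\log A_1-\log A_2|.
\]

\smallskip
\textit{Case (4).} By convexity there is $m_0>0$ such that $f(t+h)\geq f(t)+m_0h$ for large $t$ and all $h\geq0$. In particular $\int^\infty f^{-2}<\infty$. Along any ray, it follows that $\alpha(s)-s$ is bounded and that $\beta$ has finite length, so $\beta(s)$ converges to some $x\in X$. Fix $k>2A/m_0$. For large $t=\alpha(s)$,
\[
d(\beta(s),x)\leq\int_t^\infty\frac A{f^2}\leq\frac{A}{f(t)}\int_t^{t+k}\frac1f+\frac{A}{m_0f(t+k)}\leq\Bigl(\frac A{f(t)}+\frac A{m_0k}\Bigr)\int_t^{t+k}\frac1f<\int_t^{t+k}\frac1f\leq\int_{t-k}^t\frac1f.
\]
Thus $(t-k,x)\ll\gamma(s)\ll(t+k,x)$, and $\gamma$ is asymptotic to a vertical ray over $x$. Finally, $\int_t^{e^\omega t}1/f\to\omega/m$. By \eqref{eq:chron}, the vertical rays over distinct points $x$ and $y$ are at Doppler distance $m\,d(x,y)$.
\end{proof}

\begin{rem}\label{rem:correction}
Since $X$ is complete, \eqref{eq:chron} shows that increasing sequences in $Y$ which are bounded above converge. So whenever $Y$ satisfies $\CBA(0)$ globally, Theorem~\ref{thm:C} also describes the angular metric, by Lemma~\ref{lem:dc} and Theorem~\ref{thm:A}.

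In case (2), \cite[Theorem~1.3(2)]{BCP} states that distinct boundary points are at infinite angular distance. This already fails for $X=\R$. Two rays leaving a point of height $t$ in the same spatial direction make the angle
\[
\bigl|\sinh^{-1}(A_1/f(t))-\sinh^{-1}(A_2/f(t))\bigr|.
\]
The proof in \cite{BCP} asserts that this quantity diverges as $t\to\infty$. For $A_1,A_2>0$, it increases to the finite limit $|\log A_1-\log A_2|$, in agreement with Theorem~\ref{thm:C}. The main theorem of \cite{BCP} is not affected.
\end{rem}

\end{document}
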